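\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdk}{\boldsymbol k}
\newcommand{\bdr}{\boldsymbol r}
\newcommand{\bdS}{\boldsymbol S}
\newcommand{\bdP}{\boldsymbol P}
\newcommand{\bdxi}{\boldsymbol\xi}
\newcommand{\Tqr}{\mathcal T_{k\text{-qr}}}
\newcommand{\Tph}{\mathcal T_{k\text{-qr,ph}}}
\newcommand{\Lj}{L^\infty(\bB^n)^{U(\bdk,j,\bT)}}
\newcommand{\LS}{L^\infty(S^{2d-1})^{\bT}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\hull}{hull}
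\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Gelfand theory of $\bT^m$-invariant Toeplitz algebras\\
with bounded measurable symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximal ideal space and the Gelfand transform of the commutative Banach algebra generated, on a weighted Bergman space of the ball, by the $k$-quasi-radial Toeplitz operators and by Toeplitz operators with symbols invariant under mixed unitary and circle actions. The symbols are only required to be bounded and measurable. This removes the continuity hypothesis from a recent theorem of Rodriguez Rodriguez. We show that the quasi-radial algebra consists of all bounded functions on $\bN_0^m$ that are uniformly continuous in a hyperbolic metric, and that the whole $\bT^m$-invariant Toeplitz algebra is a continuous field over its maximal ideal space. The local spectra at infinity are unions of spectra of Toeplitz operators on a Fock space. For real angular symbols they are intervals, by a theorem of Hartman--Wintner type. Examples show that the formula known for continuous symbols fails in general.
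\end{abstract}

\section{Introduction}

Fix $\lambda>-1$ and write $\cA^2_\lambda(\bB^n)$ for the space of holomorphic functions in $L^2(\bB^n,(1-|z|^2)^\lambda dV)$, where $\bB^n$ is the unit ball of $\bC^n$. Compressing multiplication by $a\in L^\infty(\bB^n)$ to this space gives the Toeplitz operator $T_a$.

Split the coordinates into $m$ groups of sizes $k_1,\dots,k_m$. The Toeplitz operators whose symbols depend only on the $m$ radii generate a commutative $C^*$-algebra $\Tqr$. Vasilevski \cite{V} found that commutativity can survive the addition of non-normal Toeplitz operators. Quiroga-Barranco \cite{Q} showed that the Banach algebra
\[
\Tph=\cB(\Tqr,T_{c_1},\dots,T_{c_m})
\]
is commutative whenever each $c_j$ is bounded and invariant under scalar rotations of the $j$th group and unitary maps of the other groups.

The Gelfand theory of these algebras has been known only for restricted symbols. Bauer and Vasilevski \cite{BV1,BV2} treated quasi-homogeneous symbols. Rodriguez Rodriguez \cite{R22} treated purely angular symbols under an assumption on approximate eigenvectors, which holds in the continuous case. The most general result we know is \cite[Theorem 4.15]{R26}. It allows radial dependence, but $c_j$ must be continuous in the angular variable, uniformly in the radii. The case without continuity is recorded there as the unsolved part of Open Problem~4 of \cite{BR}. We settle that case.

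Our first contribution is a localization principle that needs no regularity. Theorem~\ref{thm:BUC} identifies $\Tqr$ with the algebra of bounded functions on $\bN_0^m$ that are uniformly continuous for the metric $\varrho$ given by
\begin{equation}\label{eq:rho}
\cosh\varrho(\ka,\eta)=\sqrt{(1+n+|\ka|)(1+n+|\eta|)}-\sum_{j=1}^m\sqrt{(\ka_j+k_j)(\eta_j+k_j)}.
\end{equation}
Every operator $T$ in the $C^*$-algebra generated by all $\bT^m$-invariant Toeplitz operators is a direct sum of matrices $T_\ka$, $\ka\in\bN_0^m$. Theorem~\ref{thm:field} shows that $\ka\mapsto\|T_\ka\|$ always extends continuously to the maximal ideal space $M(\Tqr)$. This takes the place of the norm convergence of symbols used in \cite{R26}, which can fail for measurable symbols.

The second contribution is the Gelfand theory itself. Theorem~\ref{thm:main} states that, for arbitrary bounded $c_1,\dots,c_m$ with the above invariance,
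\[
M(\Tph)\cong\bigcup_{\mu\in M(\Tqr)}\{\mu\}\times\hull D_1(\mu,c_1)\times\dots\times\hull D_m(\mu,c_m),
\]
where $\hull$ is the polynomially convex hull. It also gives the spectrum and essential spectrum of every element of $\Tph$. If the $j$th coordinate of $\mu$ is finite, then $D_j(\mu,c_j)$ is the spectrum of a matrix. If it is infinite, then
\[
D_j(\mu,c_j)=\bigcup_{b\in\Lim_\mu(c_j)}\spec(F_b).
\]
Here $F_b$ is a Toeplitz operator on the Fock space over $\bC^{k_j-1}$, and $b$ runs through the weak-$*$ limits of the radial averages of $c_j$ magnified by the factor $\sqrt{\ka_j}$. Under the hypothesis of \cite{R26} all these $b$ are constants, and we recover the theorem proved there.

The third contribution is a closed formula for real symbols. If $c_j$ is real and purely angular, then the last union is $[\essinf c_j,\esssup c_j]$, however irregular $c_j$ is (Theorem~\ref{thm:HW}). For complex angular symbols the fiber can vary among points $\mu$ with the same coordinates (Example~\ref{ex:lacunary}). So the formulas of \cite{R22,R26} do not remain true when their hypotheses are dropped.

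Several of our tools have precedents. For $m=1$, Theorem~\ref{thm:BUC} is known from \cite{Su,GMV,BHV}, and its Fock space analogue is due to Dewage and \'Olafsson \cite{DO}. For general $m$, slow oscillation of the elements of $\Tqr$ was proved in \cite{BV1}. The block decomposition and the localization over $M(\Tqr)$ are taken from \cite{R26}. Our proof of Theorem~\ref{thm:field} compares different degrees through tensor products, as is done in the quantization of coadjoint orbits \cite{Haw}; the resulting H\"older estimate resembles the one for rotation algebras \cite{HR}. Descriptions of spectra by limit operators, with no closure taken, appear in \cite{LS,Hag,FH}. We prove ours by averaging and an argument of Shnol type (see \cite{Si}). Theorem~\ref{thm:HW} is modeled on \cite{HW}, and its proof uses the Koszul complex in the spirit of Arveson \cite{Ar}.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:inv} describes $\Tqr$ and proves the localization principle. Section~\ref{sec:alg} computes the local algebras, proves the main theorem, and ends with examples.

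\section{Preliminaries}\label{sec:pre}

\subsection{Homogeneous polynomials on spheres}

We write $\sigma$ for normalized surface measure on $S^{2d-1}\subset\bC^d$, and also on products of spheres. Let $H_{d,\ell}\subset L^2(S^{2d-1})$ be the space of holomorphic homogeneous polynomials of degree $\ell$. Its dimension is $N_\ell=\binom{\ell+d-1}{d-1}$, and the orthogonal projection $P_\ell$ onto it has kernel $N_\ell\langle\xi,\xi'\rangle^\ell$. In particular,
\begin{equation}\label{eq:sup}
|h(\xi)|^2\le N_\ell\|h\|^2,\qquad h\in H_{d,\ell}.
\end{equation}
A function $h$ has \emph{weight} $\ell$ if $h(t\xi)=t^\ell h(\xi)$ for $t\in\bT$. Let $\LS$ be the space of bounded measurable functions of weight $0$. For $f$ in this space, $M_f$ is multiplication by $f$, and
\[
T_f^{(\ell)}=P_\ell M_f|_{H_{d,\ell}}.
\]
If $d\ge2$, every finite-dimensional $U(d)$-invariant space of functions of weight $\ell\ge0$ is a sum of spaces of spherical harmonics of bidegrees $(\ell+r,r)$, $r\ge0$ \cite[Chapter 12]{Ru}. These have dimension
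\begin{equation}\label{eq:dim}
\frac{\ell+2r+d-1}{d-1}\binom{\ell+r+d-2}{d-2}\binom{r+d-2}{d-2}\ \ge\ N_\ell.
\end{equation}

\subsection{Invariant symbols and the block decomposition}

Fix $\bdk=(k_1,\dots,k_m)\in\bN^m$ with sum $n$, and put $\bdS=\prod_jS^{2k_j-1}$. Write $z=(z_{(1)},\dots,z_{(m)})=\bdr\bdxi$, where $z_{(j)}=r_j\xi_j\in\bC^{k_j}$, $r_j\ge0$ and $\bdxi\in\bdS$. The group $U(\bdk)=\prod_jU(k_j)$ acts on $\bB^n$ and has center $\bT^m$. Replacing its $j$th factor by the scalar matrices gives the group $U(\bdk,j,\bT)$. We denote the $G$-invariant symbols by $L^\infty(\bB^n)^G$. Let
\[
\Tqr\subset\cT_j\subset\cT
\]
be the $C^*$-algebras generated by the Toeplitz operators with symbols invariant under $U(\bdk)$, $U(\bdk,j,\bT)$ and $\bT^m$, respectively.

For $\ka\in\bN_0^m$, let $H_\ka\subset\cA^2_\lambda(\bB^n)$ consist of the polynomials that are homogeneous of degree $\ka_j$ in $z_{(j)}$ for each $j$. These are the isotypic components for $\bT^m$. Hence every $T\in\cT$ is the direct sum of its restrictions $T_\ka=T|_{H_\ka}$. Restriction to $\bdS$, multiplied by a constant, identifies $H_\ka$ unitarily with $\bigotimes_jH_{k_j,\ka_j}\subset L^2(\bdS)$. Let $\bdP_\ka$ be the projection onto this subspace.

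Let $\nu_\ka$ be the probability measure on $\{\bdr\in(0,1)^m:\sum r_j^2<1\}$ proportional to $\bdr^{2\ka+2\bdk-\boldsymbol1}(1-\sum r_j^2)^\lambda d\bdr$. For $\bT^m$-invariant $a$, integration in polar coordinates gives
\begin{equation}\label{eq:block}
(T_a)_\ka=\bdP_\ka M_{\widetilde a_\ka}|_{H_\ka},\qquad
\widetilde a_\ka(\bdxi)=\int a(\bdr\bdxi)\,d\nu_\ka(\bdr).
\end{equation}
This is \cite[Theorem 3.3]{R26}, written on spheres. If $a$ is $U(\bdk)$-invariant, then $(T_a)_\ka$ is the scalar $\gamma_a(\ka)=\int a\,d\nu_\ka$. We therefore regard $\Tqr$ as a subalgebra of $\ell^\infty(\bN_0^m)$, and write $D_\gamma$ for the operator corresponding to $\gamma$. If $c\in\Lj$, then $\widetilde c_\ka(\bdxi)=\widehat c_\ka(\xi_j)$ for some $\widehat c_\ka\in L^\infty(S^{2k_j-1})^\bT$, and
\begin{equation}\label{eq:tensor}
(T_c)_\ka=I\otimes\dots\otimes T^{(\ka_j)}_{\widehat c_\ka}\otimes\dots\otimes I.
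\end{equation}
Thus the elements of $\cT_j$ act only on the $j$th factor of each block.

It is convenient to describe $\nu_\ka$ probabilistically. Put $p_0=\lambda+1$ and $p=(p_1,\dots,p_m)=\ka+\bdk$. The variables $x_0=1-\sum r_j^2$ and $x_j=r_j^2$ have the Dirichlet distribution, with density proportional to $\prod_{j=0}^mx_j^{p_j-1}$. Hence, with $|p|=p_1+\dots+p_m$,
\begin{equation}\label{eq:moments}
\pi_j:=\bE x_j=\frac{p_j}{p_0+|p|},\qquad
\operatorname{Var}x_j\le\frac{\pi_j}{p_0+|p|}=\frac{\pi_j\pi_0}{p_0},\qquad 0\le j\le m.
\end{equation}
In the coordinates $y=(x_1/x_0,\dots,x_m/x_0)\in\bR_+^m=(0,\infty)^m$, the measure $\nu_\ka$ is the law of $G/G_0$. Here $G=(G_1,\dots,G_m)$, and $G_0,\dots,G_m$ are independent Gamma variables with shapes $p_0,\dots,p_m$ and scale $1$.

\subsection{Operator algebras and joint spectra}

We write $\cB(\cdot)$ for the generated unital Banach algebra and $M(\cdot)$ for the maximal ideal space. The polynomially convex hull of a product of compact sets is the product of their hulls.

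For a tuple $X=(X_1,\dots,X_L)$ of operators on a finite-dimensional Hilbert space, put
\[
s(X)=\min_{\|h\|=1}\Big(\sum_l\|X_lh\|^2\Big)^{1/2}.
\]
For a single operator, $s(X)=s(X^*)$, and $s$ is $1$-Lipschitz in the operator norm.

The left spectrum of a tuple $a$ in a unital Banach algebra is the set $\spec_{\rm left}(a)$ of those $\zeta\in\bC^L$ for which the elements $a_l-\zeta_l$ generate a proper left ideal. We use the following theorem of Harte \cite{Har}: if the $a_l$ commute, then this set is compact and nonempty, and
\begin{equation}\label{eq:Harte}
\spec_{\rm left}(\phi(a))=\phi(\spec_{\rm left}(a))
\end{equation}
for every holomorphic polynomial $\phi$.

A \emph{$*$-polynomial} $q(X)$ is a linear combination of words in $X$ and $X^*$, the empty word being the identity.

\section{\texorpdfstring{$\bT^m$}{Tm}-invariant operators}\label{sec:inv}

\subsection{A hyperbolic metric on the set of degrees}

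The map $y\mapsto(\sqrt{1+|y|},\sqrt{y_1},\dots,\sqrt{y_m})$, where $|y|=\sum y_j$, identifies $\bR_+^m$ with an intersection of half-spaces in the hyperboloid model of real hyperbolic $m$-space. This set is convex, and its distance $\beta$ satisfies
\[
\cosh\beta(y,y')=\sqrt{(1+|y|)(1+|y'|)}-\sum_j\sqrt{y_jy_j'}.
\]
The metric \eqref{eq:rho} is $\varrho(\ka,\eta)=\beta(\ka+\bdk,\eta+\bdk)$. A tangent vector $v$ at $y$ has length $\frac12Q_1(y,v)^{1/2}$, where
\[
Q_t(y,v)=\sum_j\frac{v_j^2}{y_j}-\frac{(\sum_jv_j)^2}{t+|y|}.
\]

\begin{lem}\label{lem:geom}
Let $t>0$.
\begin{enumerate}
\item $\min(1,t)Q_1\le Q_t\le\max(1,t)Q_1$, and $y\mapsto y/t$ is bi-Lipschitz for $\beta$.
\item $\beta(y,y')^2\le\sum_j(\sqrt{y_j}-\sqrt{y_j'})^2$ and $\beta(y,ty)\le\frac12|\log t|$.
\item $v_j^2\le y_j(1+y_j)Q_1(y,v)$. Hence $\arsinh\sqrt{y_j}$ is $1$-Lipschitz for $\beta$, and
\begin{equation}\label{eq:log}
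\Big|\log\frac{\ka_j+k_j}{\eta_j+k_j}\Big|\le3\varrho(\ka,\eta).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $Q_0\ge0$ and
\[
Q_t(y,v)=Q_0(y,v)+\frac{t(\sum v_j)^2}{|y|(t+|y|)},\qquad Q_1(y/t,v/t)=\frac{Q_t(y,v)}t.
\]
This gives (1). Part (2) follows from $Q_1(y,v)\le\sum v_j^2/y_j$ and $Q_1(y,y)\le1$. For (3), the Cauchy--Schwarz inequality gives
\[
\frac{(\sum_iv_i)^2}{1+|y|}\le\frac{v_j^2}{1+y_j}+\sum_{i\ne j}\frac{v_i^2}{y_i}.
\]
Finally, the derivative of $\arsinh\sqrt u$ is $1/(2\sqrt{u(1+u)})$, which is at least $1/(3u)$ for $u\ge1$.
\end{proof}

Below, $\|\nu-\nu'\|$ is the $L^1$ distance between the densities.

\begin{lem}\label{lem:measures}
There are $C,\theta_0>0$, depending only on $m$ and $\lambda$, such that for all $\ka,\eta\in\bN_0^m$:
\begin{enumerate}
\item $\|\nu_\ka-\nu_\eta\|\le C\varrho(\ka,\eta)$;
\item $\varrho(\ka,\eta)^2\le C\|\nu_\ka-\nu_\eta\|$ whenever $\|\nu_\ka-\nu_\eta\|\le\theta_0$;
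\item $\int\beta(y,\ka+\bdk)\,d\nu_\ka(y)\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $\varrho(\ka,\eta)\le1/2$. By Lemma~\ref{lem:geom}(3), every point $p$ of the geodesic from $\ka+\bdk$ to $\eta+\bdk$ has all coordinates at least $1/10$. Consider the Dirichlet density with real parameters $(p_0,p)$. Its derivative with respect to $p$ in the direction $v$ is the density times $Z-\bE Z$, where $Z=\sum_{j\ge1}v_j\log x_j$. The $L^1$ norm of this derivative is at most $(\operatorname{Var}Z)^{1/2}$.

The function $\Psi(t)=(\log\Gamma)''(t)=\sum_{i\ge0}(t+i)^{-2}$ lies between $1/t$ and $1/t+1/t^2$. Differentiating the normalizing constant twice, we get
\[
\operatorname{Var}Z=\sum_j\Psi(p_j)v_j^2-\Psi(p_0+|p|)\Big(\sum_jv_j\Big)^2
\le Q_{p_0}(p,v)+\sum_j\frac{v_j^2}{p_j^2}.
\]
By Lemma~\ref{lem:geom}, this is at most $(\max(1,p_0)+11m)Q_1(p,v)$. Now integrate along the geodesic.

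(2) Put $\theta=\|\nu_\ka-\nu_\eta\|$ and suppose $\theta\le\min(1,p_0/8)$. Let $\pi_j,\pi_j'$ be the means \eqref{eq:moments} for $\ka,\eta$, where we may assume $\pi_0'\le\pi_0$. Apply the Cauchy--Schwarz inequality
\[
\Big|\int\phi\,d(\nu_\ka-\nu_\eta)\Big|^2\le\theta\int\phi^2\,d(\nu_\ka+\nu_\eta)
\]
to $\phi=x_j-(\pi_j+\pi_j')/2$. By \eqref{eq:moments},
\[
(\pi_j-\pi_j')^2\le\theta\Big(\frac{(\pi_j+\pi_j')\pi_0}{p_0}+\frac{(\pi_j-\pi_j')^2}2\Big).
\]
Hence $(\sqrt{\pi_j}-\sqrt{\pi_j'})^2\le2\theta\pi_0/p_0$ for $0\le j\le m$. The case $j=0$ gives $\sqrt{\pi_0'}\ge\sqrt{\pi_0}/2$. Therefore
\[
\cosh\beta\Big(\frac{\ka+\bdk}{p_0},\frac{\eta+\bdk}{p_0}\Big)-1
=\frac{\sum_{j=0}^m(\sqrt{\pi_j}-\sqrt{\pi_j'})^2}{2\sqrt{\pi_0\pi_0'}}
\le\frac{2(m+1)\theta}{p_0},
\]
and Lemma~\ref{lem:geom}(1) gives the claim.

(3) With $p=\ka+\bdk$ we have $\bE(\sqrt{G_j}-\sqrt{p_j})^2\le\operatorname{Var}(G_j)/p_j=1$. By Lemma~\ref{lem:geom}(2),
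\[
\bE\,\beta(G/G_0,p)\le\bE\,\beta(G/G_0,G)+\bE\,\beta(G,p)\le\tfrac12\bE|\log G_0|+\sqrt m.\qedhere
\]
\end{proof}

\subsection{The quasi-radial \texorpdfstring{$C^*$}{C*}-algebra}

\begin{thm}\label{thm:BUC}
The algebra $\Tqr$ consists of all bounded $\varrho$-uniformly continuous functions on $\bN_0^m$. In particular, it does not depend on $\lambda$.
\end{thm}

\begin{proof}
Each $\gamma_a$ is Lipschitz by Lemma~\ref{lem:measures}(1), which gives one inclusion.

Conversely, let $\gamma$ be bounded and uniformly continuous. We apply the Stone--Weierstrass theorem on the Stone--\v Cech compactification of $\bN_0^m$. It suffices to show that if $\gamma$ has different limits along two ultrafilters, then so does some $\gamma_a$. By uniform continuity, such ultrafilters contain sets $E$ and $E'$, respectively, at positive distance from each other. By Lemma~\ref{lem:measures}(2), there is $\delta\in(0,2]$ such that
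\[
\|\nu_\ka-\nu_\eta\|\ge\delta,\qquad\ka\in E,\ \eta\in E'.
\]
Put $\eps=\delta/13$. Choose $R$ such that the closed ball $B_\ka\subset\bR_+^m$ of radius $R$ about $\ka+\bdk$ satisfies $\nu_\ka(B_\ka)\ge1-\eps$ for every $\ka$. Choose $r>0$ such that $\varrho(\ka,\eta)\le2r$ implies $\|\nu_\ka-\nu_\eta\|\le\eps$. Both choices are possible by Lemma~\ref{lem:measures}.

Take a maximal $r$-separated subset of $\bN_0^m$. By comparing hyperbolic volumes, we see that it has boundedly many points in any ball of radius $4R+3r$. It is therefore a finite union of $(4R+3r)$-separated sets. Their $r$-neighborhoods cover $\bN_0^m$, so each ultrafilter contains one of these neighborhoods. After shrinking $E$, we can thus find $E_0\subset E$ whose points are more than $4R$ apart, and such that every point of $E$ is within $2r$ of $E_0$. Shrink $E'$ and choose $E_0'\subset E'$ in the same way.

In the family $(B_\ka)_{\ka\in E_0\cup E_0'}$, each ball meets at most one other. If two balls meet, then one has index $\ka\in E_0$ and the other has index $\eta\in E_0'$. For such a pair, choose a Borel set $F$ with $\nu_\ka(F)-\nu_\eta(F)\ge\delta/2$, and put
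\[
a=1_F-\nu_\eta(F)\quad\text{on }B_\ka\cup B_\eta.
\]
Put $a=1$ on the unpaired balls with index in $E_0$, and $a=0$ everywhere else. This defines a quasi-radial symbol with $|a|\le1$.

By the choice of $R$, we have $\gamma_a\ge\delta/2-2\eps$ on $E_0$ and $\gamma_a\le2\eps$ on $E_0'$. Hence $\gamma_a\ge\delta/2-3\eps$ on $E$ and $\gamma_a\le3\eps$ on $E'$. Since $\delta/2>6\eps$, the two limits of $\gamma_a$ differ.
\end{proof}

The point evaluations form a dense copy of $\bN_0^m$ in $M(\Tqr)$. We write $\gamma(\mu)=\lim_{\ka\to\mu}\gamma(\ka)$, where $\ka$ always runs through $\bN_0^m$. By \eqref{eq:log}, the function $1/(\ka_j+k_j)$ belongs to $\Tqr$. So each $\mu$ has coordinates
\[
\omega_j(\mu)=\lim_{\ka\to\mu}\ka_j\in\bN_0\cup\{\infty\},
\]
as in \cite{BV1,R26}. If $\omega_j(\mu)$ is finite, then $\ka_j=\omega_j(\mu)$ for $\ka$ near $\mu$. All coordinates are finite exactly when $\mu\in\bN_0^m$.

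\subsection{Continuity of the block norms}

Different blocks act on spaces of different dimensions. The next lemma lets us compare them by an isometry that commutes with every multiplication operator.

\begin{lem}\label{lem:J}
Let $d\ge1$ and $\ell,\ell'\in\bN_0$. There are a finite-dimensional Hilbert space $V$ and a continuous map $v\colon S^{2d-1}\to V$ with $\|v(\xi)\|=1$ such that the isometry
\[
J\colon L^2(S^{2d-1})\to L^2(S^{2d-1})\otimes V,\qquad Jh=hv,
\]
satisfies
\[
\|(P_{\ell'}\otimes I)J-JP_\ell\|^2\le|N_{\ell'}/N_\ell-1|.
\]
For $\ell'=\ell+1$ one can take $v(\xi)=\xi$.
\end{lem}

\begin{proof}
Put $X=(P_{\ell'}\otimes I)J-JP_\ell$, $K=J^*(P_{\ell'}\otimes I)J$ and $R=K-P_\ell$. Expanding the product gives
\[
X^*X=(I-P_\ell)R(I-P_\ell)-P_\ell RP_\ell,
\]
so $\|X\|^2\le\|R\|$. The kernel of $K$ is $N_{\ell'}\langle\xi,\xi'\rangle^{\ell'}\langle v(\xi'),v(\xi)\rangle$.

If $\ell'\le\ell$, take $v(\xi)=\overline\xi^{\,\otimes(\ell-\ell')}$. Then $K=(N_{\ell'}/N_\ell)P_\ell$, and the estimate follows.

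If $\ell'>\ell$, take $v(\xi)=\xi^{\otimes(\ell'-\ell)}$. Then $J$ maps $H_{d,\ell}$ into $H_{d,\ell'}\otimes V$, so $KP_\ell=P_\ell$. Hence $R=(I-P_\ell)K(I-P_\ell)\ge0$, and $\tr R=N_{\ell'}-N_\ell$. For $d=1$ this gives $R=0$. For $d\ge2$, the operator $R$ commutes with $U(d)$, and its range consists of functions of weight $\ell$. By \eqref{eq:dim}, each nonzero eigenvalue has multiplicity at least $N_\ell$. Thus $N_\ell\|R\|\le N_{\ell'}-N_\ell$.
\end{proof}

\begin{thm}\label{thm:field}
For every $T\in\cT$, the function $\ka\mapsto\|T_\ka\|$ belongs to $\Tqr$. If $T$ is a finite sum of products of Toeplitz operators with bounded $\bT^m$-invariant symbols, then
\[
\big|\|T_\ka\|-\|T_\eta\|\big|\le C_T\,\varrho(\ka,\eta)^{1/2}.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:BUC} and density, it suffices to prove the estimate. We may assume $\varrho:=\varrho(\ka,\eta)\le1$. Since $N_\ell=\prod_{i=1}^{d-1}(\ell+i)/i$, we have
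\[
\Big|\log\frac{N_{\ell'}}{N_\ell}\Big|\le d(d-1)\Big|\log\frac{\ell'+d}{\ell+d}\Big|.
\]
Let $J$ be the tensor product of the isometries given by Lemma~\ref{lem:J} for $(d,\ell,\ell')=(k_j,\ka_j,\eta_j)$, $j=1,\dots,m$. Changing one factor at a time and using \eqref{eq:log}, we obtain
\[
\|(\bdP_\eta\otimes I)J-J\bdP_\ka\|\le C\varrho^{1/2}.
\]
Extend each block by zero to $L^2(\bdS)$, and put $\Delta(T)=(T_\eta\otimes I)J-JT_\ka$. Since $J$ commutes with multiplication operators, \eqref{eq:block} and Lemma~\ref{lem:measures}(1) give
\[
\|\Delta(T_a)\|\le\|a\|_\infty\big(\|\nu_\ka-\nu_\eta\|+2C\varrho^{1/2}\big)\le C'\|a\|_\infty\varrho^{1/2}.
\]
Moreover, $\Delta(TT')=(T_\eta\otimes I)\Delta(T')+\Delta(T)T'_\ka$. So $\|\Delta(T)\|\le C_T\varrho^{1/2}$ for every finite sum of products $T$. Consequently,
\[
\|T_\ka\|=\|JT_\ka\|\le\|T_\eta\|+C_T\varrho^{1/2}.
\]
The same holds with $\ka$ and $\eta$ interchanged.
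\end{proof}

For $\mu\in M(\Tqr)$, the map $T\mapsto\lim_{\ka\to\mu}\|T_\ka\|$ is thus a $C^*$-seminorm on $\cT$. Let $\cJ_\mu$ be its kernel, and let $[T]_\mu$ be the class of $T$ in $\cT/\cJ_\mu$. Note that $[D_\gamma]_\mu$ is the scalar $\gamma(\mu)$. For a finite tuple $A$ in $\cT$, put $\Sigma_\mu(A)=\spec_{\rm left}([A]_\mu)$.

\begin{cor}\label{cor:local}
Let $T\in\cT$, and let $A$ be a finite tuple in $\cT$.
\begin{enumerate}
\item $\|[T]_\mu\|=\lim_{\ka\to\mu}\|T_\ka\|=\inf\{\|D_\gamma T\|:\gamma\in\Tqr,\ \gamma(\mu)=1\}$.
\item The function $\ka\mapsto s(A_\ka)$ belongs to $\Tqr$. If $s_\mu(A)$ denotes its value at $\mu$, then $\Sigma_\mu(A)=\{\zeta:s_\mu(A-\zeta)=0\}$.
\item $\Sigma_\mu(T)=\spec[T]_\mu$.
\end{enumerate}
\end{cor}

\begin{proof}
The first equality in (1) is the uniqueness of the norm of a $C^*$-algebra. The infimum is clearly at least $\|[T]_\mu\|$. For the converse, take $0\le\gamma\le1$ supported in a small neighborhood of $\mu$.

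For (2), put $B=\sum_lA_l^*A_l$ and $t=\|B\|$. Then $s(A_\ka)^2=t-\|(t-B)_\ka\|$, so Theorem~\ref{thm:field} applies. Also $s_\mu(A)^2=t-\|[t-B]_\mu\|=\min\spec[B]_\mu$. The elements $[A_l]_\mu$ generate a proper left ideal exactly when $[B]_\mu$ is not invertible. Applying this to $A-\zeta$ proves (2).

Finally, $s_\mu(T-\zeta)=s_\mu((T-\zeta)^*)$, so left and right invertibility of $[T-\zeta]_\mu$ are equivalent.
\end{proof}

\section{Operator algebras}\label{sec:alg}

\subsection{Commutative Banach algebras}

We begin with an arbitrary commuting tuple. The passage from joint spectra to their hulls follows the pattern of \cite{R22,R26}.

\begin{prop}\label{prop:tuple}
Let $A=(A_1,\dots,A_L)$ be a commuting tuple in $\cT$, and let $\cB=\cB(\Tqr,A_1,\dots,A_L)$.
\begin{enumerate}
\item The map $\psi\mapsto(\psi|_{\Tqr},\psi(A))$ is a homeomorphism of $M(\cB)$ onto
\[
\bigcup_\mu\{\mu\}\times\hull\Sigma_\mu(A)\subset M(\Tqr)\times\bC^L.
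\]
\item Let $T\in\cB$ have Gelfand transform $\Gamma T$. The spectrum of the operator $T$ is $\bigcup_\mu\Gamma T(\{\mu\}\times\Sigma_\mu(A))$. Its essential spectrum is the same union taken over $\mu\notin\bN_0^m$.
\item If $A=(A^{(1)},\dots,A^{(m)})$, where $A^{(j)}$ is a tuple in $\cT_j$, then
\[
\Sigma_\mu(A)=\Sigma_\mu(A^{(1)})\times\dots\times\Sigma_\mu(A^{(m)}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For a finite sum $T=\sum_\rho D_{\gamma_\rho}A^\rho$, put $\phi(z)=\sum_\rho\gamma_\rho(\mu)z^\rho$. Then $[T]_\mu=\phi([A]_\mu)$. By \eqref{eq:Harte} and Corollary~\ref{cor:local}(3),
\begin{equation}\label{eq:smt}
\spec[T]_\mu=\phi(\Sigma_\mu(A)).
\end{equation}

(1) If $\zeta\in\hull\Sigma_\mu(A)$, then \eqref{eq:smt} gives $|\phi(\zeta)|\le\|T\|$. So $T\mapsto\phi(\zeta)$ is well defined, and it extends to a character of $\cB$ with image $(\mu,\zeta)$.

Conversely, let the character $\psi$ have image $(\mu,\zeta)$. If $\gamma(\mu)=1$, then $\psi(T)=\psi(D_\gamma T)$. Hence $|\psi(T)|\le\|[T]_\mu\|$ for all $T\in\cB$, by Corollary~\ref{cor:local}(1). Apply this to the powers of $\phi(A)$, where $\phi$ is any polynomial. The spectral radius formula and \eqref{eq:smt} give $|\phi(\zeta)|\le\max_{\Sigma_\mu(A)}|\phi|$. Thus $\zeta\in\hull\Sigma_\mu(A)$. The map in (1) is a continuous injection of a compact space into a Hausdorff space, so it is a homeomorphism onto its image.

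(2) The Hausdorff distance between the spectra of two commuting elements is at most the norm of their difference. Hence \eqref{eq:smt} extends by density to
\[
\spec[T]_\mu=\Gamma T(\{\mu\}\times\Sigma_\mu(A)),\qquad T\in\cB.
\]
A bounded direct sum of square matrices $T_\ka$ is invertible if and only if $\inf_\ka s(T_\ka)>0$. It is Fredholm if and only if $\liminf_{|\ka|\to\infty}s(T_\ka)>0$. By Corollary~\ref{cor:local} and compactness, these conditions say that $[T]_\mu$ is invertible for all $\mu$, respectively for all $\mu\notin\bN_0^m$.

(3) The tuples $A^{(j)}_\ka$ act on different tensor factors, so
\[
s(A_\ka-\zeta)^2=\sum_js(A^{(j)}_\ka-\zeta^{(j)})^2.
\]
By Corollary~\ref{cor:local}(2), every summand has a limit as $\ka\to\mu$. The limit of the sum vanishes exactly when all these limits do.
\end{proof}

The existence of the limits is essential in (3). Without it, the different factors might have approximate eigenvectors only along different nets converging to $\mu$.

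\subsection{Limit operators on the Fock space}

In this subsection $d\ge2$, and $dw$ is Lebesgue measure on $\bC^{d-1}$ divided by $\pi^{d-1}$. We realize the Fock space $\cF\subset L^2(dw)$ as the space of functions $\phi(w)e^{-|w|^2/2}$ in $L^2(dw)$ with $\phi$ entire. The orthogonal projection $\Pi$ onto $\cF$ has kernel
\[
K(w,w')=e^{\langle w,w'\rangle-|w|^2/2-|w'|^2/2},\qquad|K(w,w')|=e^{-|w-w'|^2/2}.
\]
For $b\in L^\infty(\bC^{d-1})$, let $F_b=\Pi M_b|_\cF$.

Put $W(w)=(1+|w|)^{-d}$, and note that $W\in L^2(dw)$. Let $L^2_W$ be the Hilbert space with norm $\|u\|_W=\|Wu\|_2$. By the Schur test, $\Pi$ is bounded on $L^2_W$. So $q(F_b)u$ makes sense for every $*$-polynomial $q$ and every $u\in\Pi L^2_W$, with $F_b^*$ read as $F_{\overline b}$.

For $\ell\ge1$, $g\in U(d)$ and a function $h$ of some weight on $S^{2d-1}$, define the magnified function
\[
h^{g,\ell}(w)=h(g\,\xi_\ell(w)),\qquad\xi_\ell(w)=\frac{(\sqrt\ell,w)}{\sqrt{\ell+|w|^2}}.
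\]
For $h$ of weight $0$, the formula for the Fubini--Study volume in an affine chart gives
\begin{equation}\label{eq:chart}
N_\ell\int h\,d\sigma=\int h^{g,\ell}\chi_\ell\,dw,\qquad
\chi_\ell(w)=\frac{(d-1)!\,N_\ell}{\ell^{d-1}}\Big(1+\frac{|w|^2}\ell\Big)^{-d}.
\end{equation}
Consequently, $(P_\ell h)^{g,\ell}=\Pi_\ell(h^{g,\ell})$ for $h$ of weight $\ell$, where $\Pi_\ell$ has kernel
\[
K_\ell(w,w')=\langle\xi_\ell(w),\xi_\ell(w')\rangle^\ell\chi_\ell(w').
\]
As $\ell\to\infty$, we have $\chi_\ell\to1$ and $K_\ell\to K$ locally uniformly.

\begin{lem}\label{lem:kernel}
If $\ell_i\to\infty$ and $v_i\to v$ weakly in $L^2_W$, then $\Pi_{\ell_i}v_i\to\Pi v$ locally uniformly.
\end{lem}

\begin{proof}
Put $t=1-|\langle\xi_\ell(w),\xi_\ell(w')\rangle|^2$. Lagrange's identity gives
\[
\ell t\ge\frac{|w-w'|^2}{(1+|w|^2/\ell)(1+|w'|^2/\ell)}.
\]
Also $(1-t)^{\ell/2}\le e^{-\ell t/2}\le C(1+\ell t)^{-d}$. Hence, for $|w|\le R$ and all $\ell\ge1$,
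\[
|K_\ell(w,w')|\le C'\Big(1+\frac{|w-w'|^2}{1+R^2}\Big)^{-d}\le C_RW(w')^2.
\]
The same bound holds for $K$. By the Cauchy--Schwarz inequality, the contribution of $\{|w'|>R'\}$ to the integrals is uniformly small when $R'$ is large. On $\{|w|\le R,\ |w'|\le R'\}$ the kernels converge uniformly, and the continuous kernel $K$ defines a compact operator from $L^2$ to the continuous functions.
\end{proof}

We now consider sequences $\ell_i\in\bN$, $g_i\in U(d)$ and $f_i\in\LS$ such that
\begin{equation}\label{eq:setting}
\ell_i\to\infty,\qquad\sup_i\|f_i\|_\infty<\infty,\qquad f_i^{g_i,\ell_i}\to b\ \text{ weak-$*$ in }L^\infty(\bC^{d-1}).
\end{equation}
We abbreviate $T_i=T^{(\ell_i)}_{f_i}$, and $h^\sharp=h^{g_i,\ell_i}$ for $h\in H_{d,\ell_i}$.

\begin{lem}\label{lem:words}
Assume \eqref{eq:setting}, and let $q$ be a $*$-polynomial. Let $h_i\in H_{d,\ell_i}$ be such that $(Y(T_i)h_i)^\sharp$ is bounded in $L^2_W$ for each word $Y$ of length at most $\deg q$. Then there is $u=\Pi u\in L^2_W$ such that, along a subsequence,
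\[
h_i^\sharp\to u\quad\text{and}\quad(q(T_i)h_i)^\sharp\to q(F_b)u\qquad\text{locally uniformly}.
\]
\end{lem}

\begin{proof}
Pass to a subsequence along which $h_i^\sharp$ converges weakly in $L^2_W$ to some $u$. Since $h_i^\sharp=\Pi_{\ell_i}h_i^\sharp$, Lemma~\ref{lem:kernel} shows that the convergence is locally uniform and that $u=\Pi u$. It follows that $f_i^{g_i,\ell_i}h_i^\sharp\to bu$ weakly in $L^2_W$. By the same lemma,
\[
(T_ih_i)^\sharp=\Pi_{\ell_i}(f_i^{g_i,\ell_i}h_i^\sharp)\to F_bu
\]
locally uniformly. The same argument applies to $T_i^*$, and induction on the length of the word finishes the proof.
\end{proof}

\begin{prop}\label{prop:Fock}
Let $q$ be a $*$-polynomial.
\begin{enumerate}
\item If \eqref{eq:setting} holds and $q(F_b)$ is not invertible on $\cF$, then $\liminf_is(q(T_i))=0$.
\item There is a choice of $g(f,\ell)\in U(d)$, for $f\in\LS$ and $\ell\ge1$, with the following property. If \eqref{eq:setting} holds with $g_i=g(f_i,\ell_i)$, and $s(q(T_i))\to0$, then $q(F_b)$ is not invertible on $\cF$.
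\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $s(X)=s(X^*)$ for matrices, we may replace $q$ by its adjoint and assume that $q(F_b)$ is not bounded below. Given $\eps>0$, choose a polynomial $\phi$ such that $u=\phi e^{-|w|^2/2}$ satisfies $\|u\|_2=1$ and $\|q(F_b)u\|_2<\eps$. For large $i$, homogenizing $\phi$ gives $h_i\in H_{d,\ell_i}$ with
\[
h_i^\sharp(w)=\phi(w)(1+|w|^2/\ell_i)^{-\ell_i/2}.
\]
By dominated convergence, $\chi_{\ell_i}^{1/2}h_i^\sharp\to u$ in $L^2(dw)$. So $N_{\ell_i}\|h_i\|^2\to1$ by \eqref{eq:chart}. By \eqref{eq:sup}, the functions $(Y(T_i)h_i)^\sharp$ are uniformly bounded for each word $Y$, and Lemma~\ref{lem:words} applies to $q^*q$.

The functions $\chi_{\ell_i}^{1/2}(q(T_i)^*q(T_i)h_i)^\sharp$ are bounded in $L^2(dw)$. Along a subsequence they converge locally uniformly, and hence weakly, to $q(F_b)^*q(F_b)u$. Pairing with $\chi_{\ell_i}^{1/2}h_i^\sharp$ gives
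\[
N_{\ell_i}\|q(T_i)h_i\|^2\to\|q(F_b)u\|_2^2<\eps^2
\]
along that subsequence. Thus $\liminf_is(q(T_i))\le\eps$.

(2) Given $f$ and $\ell$, put $T=T_f^{(\ell)}$ and $\eps=s(q(T))+1/\ell$. Choose a unit vector $h$ with $\|q(T)h\|\le\eps$, and set
\[
\Phi(g)=\eps^{-2}\|(q(T)h)^{g,\ell}\|_W^2+\sum_Y\|(Y(T)h)^{g,\ell}\|_W^2,
\]
where $Y$ runs over the words of length at most $\deg q$. With respect to normalized Haar measure,
\[
\int_{U(d)}|v^{g,\ell}(w)|^2\,dg=\|v\|^2\qquad\text{for all }v\in H_{d,\ell}\text{ and all }w.
\]
Hence $\int\Phi\,dg<C$ for a constant $C$ that depends only on $d$, $q$ and $\|f\|_\infty$, and increases with $\|f\|_\infty$. On the other hand, $\int C|h^{g,\ell}(0)|^2dg=C$. We may therefore choose $g=g(f,\ell)$ with
\[
\Phi(g)<C|h^{g,\ell}(0)|^2.
\]

Now take sequences as in the statement, and rescale the chosen vectors $h_i$ so that $h_i^\sharp(0)=1$. The last inequality shows that Lemma~\ref{lem:words} applies and that $\|(q(T_i)h_i)^\sharp\|_W\to0$. We obtain a continuous function $u=\Pi u\in L^2_W$ with $u(0)=1$ and $q(F_b)u=0$.

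Put $A=I-\Pi+q(F_b)\Pi$, so that $Au=0$. The operator $A-I$ is a linear combination of products $\Pi M_{b_1}\Pi\cdots M_{b_r}\Pi$ with $r\ge0$ and bounded $b_1,\dots,b_r$. Its kernel is therefore bounded by $C_1e^{-C_2|w-w'|^2}$ for some $C_1,C_2>0$. The weights $W_t(w)=(1+t|w|)^{-d}$, $t>0$, satisfy
\[
|W_t(w)/W_t(w')-1|\le(1+t|w-w'|)^d-1.
\]
By the Schur test, $W_tAW_t^{-1}\to A$ in the operator norm of $L^2(dw)$ as $t\to0$. Each $W_tAW_t^{-1}$ annihilates the nonzero vector $W_tu\in L^2(dw)$. Since the invertible operators form an open set, $A$ is not invertible on $L^2(dw)$. Hence $q(F_b)$ is not invertible on $\cF$.
\end{proof}

\subsection{Local algebras for measurable symbols}

Fix $j$, a symbol $c\in\Lj$ and a point $\mu\in M(\Tqr)$. Put $d=k_j$ and
\[
D_j(\mu,c)=\spec[T_c]_\mu.
\]
The local algebra of \cite{R26} is the quotient of $\cB(\Tqr,T_c)$ by the closed ideal generated by $\{D_\gamma:\gamma(\mu)=0\}$. By Corollary~\ref{cor:local}(1), it is isometrically isomorphic to $\cB([T_c]_\mu)$. If $d=1$, then $c$ is quasi-radial and $D_j(\mu,c)=\{\gamma_c(\mu)\}$. In this subsection and the next we assume $d\ge2$.

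For $\phi\in L^1(S^{2d-1})$, the function $\ka\mapsto\int\widehat c_\ka\phi\,d\sigma$ equals $\gamma_a$, where $a(\bdr)=\int c(\bdr\bdxi)\phi(\xi_j)\,d\sigma(\bdxi)$. Hence the limit
\[
\widehat c_\mu=\lim_{\ka\to\mu}\widehat c_\ka\in\LS
\]
exists in the weak-$*$ topology. This definition avoids the measurability problem of \cite[Remark 3.6]{R26}.

\begin{prop}\label{prop:finite}
Suppose $\omega_j(\mu)=\ell<\infty$. Then $[T_c]_\mu\mapsto T^{(\ell)}_{\widehat c_\mu}$ extends to an isomorphism of the generated unital $C^*$-algebras. In particular, $D_j(\mu,c)=\spec T^{(\ell)}_{\widehat c_\mu}$.
\end{prop}

\begin{proof}
Near $\mu$ we have $\ka_j=\ell$. On the finite-dimensional space $H_{d,\ell}$, weak-$*$ convergence of symbols gives norm convergence of the operators. By \eqref{eq:tensor} and Corollary~\ref{cor:local}(1), $\|q([T_c]_\mu)\|=\|q(T^{(\ell)}_{\widehat c_\mu})\|$ for every $*$-polynomial $q$.
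\end{proof}

When $\omega_j(\mu)=\infty$, let $\Lim_\mu(c)\subset L^\infty(\bC^{d-1})$ be the set of all weak-$*$ limits of nets of functions
\begin{equation}\label{eq:Lim}
w\longmapsto\widehat c_{\ka^\alpha}\big(g_\alpha\,\xi_{\ka_j^\alpha}(w)\big),\qquad\ka^\alpha\to\mu,\quad g_\alpha\in U(d).
\end{equation}
This set is nonempty by the Banach--Alaoglu theorem.

\begin{thm}\label{thm:infinite}
Suppose $\omega_j(\mu)=\infty$. For every $*$-polynomial $q$,
\[
\spec q([T_c]_\mu)=\bigcup_{b\in\Lim_\mu(c)}\spec q(F_b).
\]
Consequently, $[T_c]_\mu\mapsto\bigoplus_{b\in\Lim_\mu(c)}F_b$ extends to an isomorphism of the generated unital $C^*$-algebras, and $D_j(\mu,c)=\bigcup_{b\in\Lim_\mu(c)}\spec F_b$.
\end{thm}

\begin{proof}
Put $s_*=s_\mu(q(T_c))$. After subtracting a constant from $q$, we have to show that $s_*=0$ if and only if some $q(F_b)$ is not invertible.

Suppose that a net \eqref{eq:Lim} converges to $b$. The weak-$*$ topology is metrizable on bounded sets. We can therefore pick a sequence of terms of the net that satisfies \eqref{eq:setting}, with the same $b$, and for which $s(q(T_i))\to s_*$. This sequence of degrees is not required to converge to $\mu$. If $q(F_b)$ is not invertible, Proposition~\ref{prop:Fock}(1) gives $s_*=0$.

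Conversely, suppose $s_*=0$. Take any net $\ka^\alpha\to\mu$, and put $g_\alpha=g(\widehat c_{\ka^\alpha},\ka_j^\alpha)$. A subnet of \eqref{eq:Lim} converges to some $b\in\Lim_\mu(c)$. Pick a sequence as before. By Proposition~\ref{prop:Fock}(2), $q(F_b)$ is not invertible.

Applying the spectral identity to $q^*q$ gives $\|q([T_c]_\mu)\|=\max_b\|q(F_b)\|$, which proves the last assertion.
\end{proof}

\begin{cor}\label{cor:slow}
Suppose that $\omega_j(\mu)=\infty$, that the functions $\widehat c_\ka$ are continuous, and that
\[
\sup\{|\widehat c_\ka(\xi)-\widehat c_\ka(\xi')|:|\xi-\xi'|\le\ka_j^{-1/2}\}\to0\qquad\text{as }\ka\to\mu.
\]
Then $D_j(\mu,c)$ is the set of limits of nets $\widehat c_{\ka^\alpha}(\xi^\alpha)$ with $\ka^\alpha\to\mu$ and $\xi^\alpha\in S^{2d-1}$. In particular, if the family $(\widehat c_\ka)$ is equicontinuous, then $\widehat c_\mu$ is continuous and $D_j(\mu,c)=\widehat c_\mu(S^{2d-1})$.
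\end{cor}

\begin{proof}
We have $|\xi_\ell(w)-\xi_\ell(w')|\le\ell^{-1/2}|w-w'|$. So the oscillation of \eqref{eq:Lim} on each bounded set tends to zero, and $\Lim_\mu(c)$ consists of the stated constants. For an equicontinuous family, the weak-$*$ convergence $\widehat c_\ka\to\widehat c_\mu$ is uniform by the Arzel\`a--Ascoli theorem.
\end{proof}

The hypothesis of \cite{R26} is that the function $\bdr\mapsto c(\bdr\bdxi)$ depends continuously on $\bdxi$ in the $L^\infty$ norm. By \eqref{eq:block}, it makes $(\widehat c_\ka)$ equicontinuous.

\subsection{A theorem of Hartman--Wintner type}

We next consider symbols for which
\begin{equation}\label{eq:normconv}
\|\widehat c_\ka-\widehat c_\mu\|_\infty\to0\qquad\text{as }\ka\to\mu.
\end{equation}
This condition involves no angular regularity. It holds for every finite sum $c=\sum_ia_i(\bdr)f_i(\xi_j)$ with $a_i$ bounded and $f_i\in\LS$, and then $\widehat c_\mu=\sum_i\gamma_{a_i}(\mu)f_i$.

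\begin{thm}\label{thm:HW}
Suppose that $\omega_j(\mu)=\infty$ and that \eqref{eq:normconv} holds. Then the essential range of $f=\widehat c_\mu$ lies in a single connected component of $D_j(\mu,c)$, and its convex hull contains $D_j(\mu,c)$. In particular, if $f$ is real, then
\[
D_j(\mu,c)=[\essinf f,\esssup f].
\]
\end{thm}

\begin{proof}
Put $D=D_j(\mu,c)$. By \eqref{eq:normconv},
\begin{equation}\label{eq:sf}
s_\mu(T_c-\zeta)=\lim_{\ka\to\mu}s(T_f^{(\ka_j)}-\zeta).
\end{equation}
The numerical range of $T_f^{(\ell)}$ lies in the convex hull of the essential range of $f$. Hence so does $D$.

\emph{Step 1: traces.} This step is a standard Szeg\H o-type argument; compare \cite{Be}. Put $\|X\|_{2,\ell}^2=N_\ell^{-1}\tr X^*X$. For $\phi\in\LS$ we have $\|M_\phi P_\ell\|_{2,\ell}=\|\phi\|_2$ and
\[
\|[M_\phi,P_\ell]\|_{2,\ell}^2=N_\ell\iint|\phi(\xi)-\phi(\xi')|^2|\langle\xi,\xi'\rangle|^{2\ell}\,d\sigma(\xi)\,d\sigma(\xi').
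\]
This tends to zero for continuous $\phi$, since the mass concentrates on $\{\xi'\in\bT\xi\}$. By approximation in $L^2$, it tends to zero for all $\phi\in\LS$. Thus
\[
\|T_\phi^{(\ell)}\|_{2,\ell}\to\|\phi\|_2,\qquad
\|(T_f^{(\ell)}-\zeta)T_\phi^{(\ell)}-T^{(\ell)}_{(f-\zeta)\phi}\|_{2,\ell}\to0.
\]
Suppose that $s(T_f^{(\ell)}-\zeta)\ge\delta>0$ for all $\ell$ in an infinite set. Then $\|(f-\zeta)\phi\|_2\ge\delta\|\phi\|_2$ for all such $\phi$, so $|f-\zeta|\ge\delta$ almost everywhere. By \eqref{eq:sf}, this shows that $D$ contains the essential range of $f$. Taking $\phi=(f-\zeta)^{-1}$, we also get $\|(T_f^{(\ell)}-\zeta)^{-1}-T_\phi^{(\ell)}\|_{2,\ell}\to0$ along the same set. Since $\tr T_\phi^{(\ell)}=N_\ell\int\phi\,d\sigma$,
\begin{equation}\label{eq:trace}
N_\ell^{-1}\tr(T_f^{(\ell)}-\zeta)^{-1}\to\int(f-\zeta)^{-1}d\sigma.
\end{equation}

\emph{Step 2: a spectral gap persists.} Suppose that the essential range meets two components of $D$. Then $D$ is a disjoint union of compact sets $D'$ and $D''$ with
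\[
\theta:=\sigma(f^{-1}(D'))\in(0,1).
\]
Choose a cycle $\mathcal C$ in $\bC\setminus D$ whose winding number takes only the values $0$ and $1$, and equals $1$ on $D'$ and $0$ on $D''$.

The functions in \eqref{eq:sf} are $1$-Lipschitz in $\zeta$, so the convergence is uniform on $\mathcal C$. Hence there are $\delta>0$ and $\ell_i\to\infty$ with $s(T_f^{(\ell_i)}-\zeta)\ge2\delta$ on $\mathcal C$. Now apply Corollary~\ref{cor:local}(2), with $m=1$ and $n=d$, to the symbol $f(z/|z|)-\zeta$. It shows that $\ell\mapsto s(T_f^{(\ell)}-\zeta)$ is $\varrho$-uniformly continuous. By compactness, this holds uniformly for $\zeta\in\mathcal C$. By Lemma~\ref{lem:geom}(2), there is $\eps>0$ such that
\[
s(T_f^{(\ell)}-\zeta)\ge\delta\qquad\text{for }\zeta\in\mathcal C,\quad\ell\in I_i:=[\ell_i,(1+\eps)\ell_i]\cap\bN.
\]
For these $\ell$, let $E_\ell=\frac1{2\pi\mathrm i}\int_{\mathcal C}(\zeta-T_f^{(\ell)})^{-1}d\zeta$ be the Riesz idempotent, and let $e(\ell)=\tr E_\ell$ be its rank. By \eqref{eq:trace} and dominated convergence,
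\begin{equation}\label{eq:rank}
e(\ell)=\theta N_\ell+o(\ell^{d-1})\qquad\text{as }\ell\to\infty\text{ in }\textstyle\bigcup_iI_i.
\end{equation}

\emph{Step 3: the ranks are polynomial.} Let $Z_a$, $1\le a\le d$, be multiplication by the $a$th coordinate $\xi_a$ on $\bigoplus_\ell H_{d,\ell}\subset L^2(S^{2d-1})$. Lemma~\ref{lem:J} gives $\|P_{\ell+1}M_{\xi_a}-M_{\xi_a}P_\ell\|\to0$. It follows that the commutators of $Z_a$ and $Z_a^*$ with $\bigoplus_\ell T_f^{(\ell)}$ have norm $o(1)$ on $H_{d,\ell}$. It also follows that $Z_a^*-M_{\overline{\xi_a}}$ has norm $o(1)$ on $H_{d,\ell}$, and hence so does $[Z_a,Z_{a'}^*]$.

Let $\mathbf e_a$ be exterior multiplication by the $a$th basis vector on $\Lambda\bC^d$. The operator
\[
\mathcal D=\sum_a(Z_a\otimes\mathbf e_a+Z_a^*\otimes\mathbf e_a^*)
\]
preserves the space $V_\ell=\bigoplus_{r=0}^dH_{d,\ell+r}\otimes\Lambda^r\bC^d$ and reverses the parity of $r$. The $Z_a$ commute and $\sum Z_a^*Z_a=I$, so the anticommutation relations give
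\[
\mathcal D^2=I+\sum_{a,a'}[Z_a,Z_{a'}^*]\otimes\mathbf e_a\mathbf e_{a'}^*=I+o(1)\quad\text{on }V_\ell.
\]
For $\ell,\ell+d\in I_i$, consider the idempotent $\mathcal E=\bigoplus_rE_{\ell+r}\otimes I$ on $V_\ell$. The resolvents on $\mathcal C$ are bounded by $1/\delta$, so $\|[\mathcal D,\mathcal E]\|\to0$ as $i\to\infty$, uniformly in such $\ell$. Since $\mathcal D$ is self-adjoint, we obtain $\|\mathcal E\mathcal Dx\|\ge\frac12\|x\|$ for $x$ in the range of $\mathcal E$ and $i$ large. Thus $\mathcal E\mathcal D$ maps the even part of this range injectively into the odd part, and conversely. The two parts have equal dimension, that is,
\[
\sum_{r=0}^d(-1)^r\binom dr e(\ell+r)=0.
\]
So, for large $i$, the function $e$ agrees on $I_i$ with a polynomial of degree at most $d-1$. Its $(d-1)$st difference is a constant integer $z_i$.

Finally, take the $(d-1)$st difference of \eqref{eq:rank} at $\ell_i$ with step $t_i=\lfloor\eps\ell_i/d\rfloor$. The leading term of $N_\ell$ is $\ell^{d-1}/(d-1)!$, so
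\[
z_it_i^{d-1}=\theta t_i^{d-1}+o(\ell_i^{d-1}).
\]
Hence the integers $z_i$ converge to $\theta\in(0,1)$, a contradiction.
\end{proof}

\subsection{Gelfand theory of \texorpdfstring{$\Tph$}{Tk-qr,ph}}

We can now state the main theorem in terms of the symbols. We write $\widehat c_{j,\mu}$ for the function $\widehat c_\mu$ associated with $c=c_j$.

\begin{thm}\label{thm:main}
Let $\lambda>-1$, and let $c_j\in\Lj$, $j=1,\dots,m$, be arbitrary. Then $\psi\mapsto(\psi|_{\Tqr},\psi(T_{c_1}),\dots,\psi(T_{c_m}))$ is a homeomorphism of $M(\Tph)$ onto the subset
\[
\bigcup_{\mu\in M(\Tqr)}\{\mu\}\times\hull D_1(\mu,c_1)\times\dots\times\hull D_m(\mu,c_m)
\]
of $M(\Tqr)\times\bC^m$, where the compact sets $D_j(\mu,c_j)$ are given by
\[
D_j(\mu,c_j)=
\begin{cases}
\{\gamma_{c_j}(\mu)\},&k_j=1,\\[2pt]
\spec T^{(\ell)}_{\widehat c_{j,\mu}},&k_j\ge2,\ \omega_j(\mu)=\ell<\infty,\\[4pt]
\bigcup_{b\in\Lim_\mu(c_j)}\spec F_b,&k_j\ge2,\ \omega_j(\mu)=\infty.
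\end{cases}
\]
If $c_j$ is real and satisfies \eqref{eq:normconv}, the last set equals $[\essinf\widehat c_{j,\mu},\esssup\widehat c_{j,\mu}]$.

The Gelfand transform is determined by its values on finite sums:
\[
\Gamma\Big(\sum_\rho D_{\gamma_\rho}T_{c_1}^{\rho_1}\cdots T_{c_m}^{\rho_m}\Big)(\mu,\zeta)=\sum_\rho\gamma_\rho(\mu)\zeta^\rho.
\]
The spectrum of any $T\in\Tph$, as an operator on $\cA^2_\lambda(\bB^n)$, is
\[
\bigcup_{\mu\in M(\Tqr)}\Gamma T\big(\{\mu\}\times D_1(\mu,c_1)\times\dots\times D_m(\mu,c_m)\big),
\]
and its essential spectrum is the same union taken over $\mu\notin\bN_0^m$.
\end{thm}

\begin{proof}
By \eqref{eq:tensor}, the tuple $A=(T_{c_1},\dots,T_{c_m})$ commutes. Proposition~\ref{prop:tuple}(3) and Corollary~\ref{cor:local}(3) give $\Sigma_\mu(A)=\prod_jD_j(\mu,c_j)$. The assertions on $M(\Tph)$, on $\Gamma$ and on the spectra now follow from Proposition~\ref{prop:tuple}(1) and (2). The sets $D_j(\mu,c_j)$ were computed in Proposition~\ref{prop:finite} and Theorems~\ref{thm:infinite} and~\ref{thm:HW}.
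\end{proof}

By Corollary~\ref{cor:slow}, this contains \cite[Theorem 4.15]{R26}. Proposition~\ref{prop:tuple} also gives the product structure of the fibers when each $T_{c_j}$ is replaced by a finite commuting family in $\cT_j$.

\subsection{Final examples}

The first example shows that the formula $D_j(\mu,c)=\widehat c_\mu(S^{2k_j-1})$ can fail even when every $\widehat c_\mu$ is continuous.

\begin{ex}
Let $n=2$, $m=1$ and $c(z)=(1-|z|^2)/(1-|z_2|^2)$. Then $0\le c\le1$ and $c(r\xi)\le(1-r^2)/|\xi_1|^2$ for $\xi=(\xi_1,\xi_2)\in S^3$. Hence $\widehat c_\mu=0$ for every $\mu\notin\bN_0$. On the other hand, a Beta integral gives
\[
T_cz^\alpha=\frac{\lambda+1}{\alpha_1+\lambda+2}\,z^\alpha.
\]
By Corollary~\ref{cor:local}, for every such $\mu$ we have
\[
D_1(\mu,c)=\{0\}\cup\Big\{\frac{\lambda+1}{i+\lambda+2}:i\in\bN_0\Big\}.
\]
\end{ex}

The next example shows that, for measurable symbols, the fiber over $\mu$ is not determined by the coordinates of $\mu$ and the function $\widehat c_\mu$.

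\begin{ex}\label{ex:lacunary}
Let again $n=2$ and $m=1$. Choose a smooth function $\phi\colon\bR\to[0,1]$ with support in $[1,2]$ and maximum $1$. Put $\ell_i=4^{i^2}$ and
\[
u(x)=\sum_{i\ge1}\phi(\ell_ix),\qquad\Theta(t)=t+\mathrm it^2,\qquad c(z)=\Theta\big(u(|z_1|^2/|z|^2)\big).
\]
The summands of $u$ have disjoint supports. The symbol is purely angular, so $\widehat c_\mu$ is the same function $f$ for all $\mu$. Its essential range is the arc $\Theta([0,1])$, which is polynomially convex. The operator $T_f^{(\ell)}$ is diagonal in the monomial basis. Its eigenvalues are $\bE\,\Theta(u(X))$, where $X$ has the density
\[
(\ell+1)\binom\ell ax^a(1-x)^{\ell-a}\le\ell+1\quad\text{on }[0,1],\qquad a=0,\dots,\ell.
\]

For $\ell=\ell_i$ and $a=0$, these eigenvalues converge to
\[
\zeta_0=\int_0^\infty\Theta(\phi(t))e^{-t}dt.
\]
By Jensen's inequality, $\operatorname{Im}\zeta_0>(\operatorname{Re}\zeta_0)^2$. So if $\mu$ is a cluster point of $(\ell_i)$, then $D_1(\mu,c)$ contains the point $\zeta_0$, which is not on the arc.

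Now take $\ell=\ell_i'=\sqrt{\ell_i\ell_{i+1}}$. Discarding the summands of $u$ with index greater than $i$ changes each eigenvalue by $O(\ell_i'/\ell_{i+1})$. The remaining sum is a Lipschitz function of $\sqrt x$ with constant $O(\sqrt{\ell_i})$, and
\[
\bE(\sqrt X-\sqrt{\bE X})^2\le\frac{\operatorname{Var}X}{\bE X}\le\frac1{\ell_i'}.
\]
Since $\ell_i/\ell_i'=\ell_i'/\ell_{i+1}\to0$, all eigenvalues lie within $o(1)$ of the arc. If $\mu'$ is a cluster point of $(\ell_i')$, then Corollary~\ref{cor:local} and Theorem~\ref{thm:HW} give $D_1(\mu',c)=\Theta([0,1])$.

Thus the fibers over $\mu$ and $\mu'$ differ. Moreover, the fiber over $\mu'$ omits the point $\zeta_0$ of the essential spectrum of $T_c$. So the description of the fibers as hulls of essential spectra in \cite{R22} also fails without its hypothesis.
\end{ex}

Finally, we treat one of the oscillating symbols of \cite[Example 3.11]{R26}, which lie outside the scope of that paper's theorem.

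\begin{ex}
Let $\bdk=(2,2)$, $\lambda=0$ and $c(\bdr\bdxi)=r_2^{\mathrm iH(\xi_1)}$, where $H$ is a nonconstant real Lipschitz function of weight $0$ on $S^3$. Let $\mu$ have coordinates $(\infty,\ell)$ with $\ell$ finite, and put $R(t)=\Gamma(\ell+2+\mathrm it/2)/\Gamma(\ell+2)$. As $\ka\to\mu$,
\[
\widehat c_\ka=R(H)\frac{\Gamma(|\ka|+5)}{\Gamma(|\ka|+5+\mathrm iH/2)}=R(H)\,|\ka|^{-\mathrm iH/2}+o(1)
\]
uniformly on $S^3$. The main term has Lipschitz constant $O(\log\ka_1)$, so Corollary~\ref{cor:slow} applies. The set $H(S^3)$ is a nondegenerate interval, and $t\mapsto|\ka|^{-\mathrm it/2}$ covers $\bT$ on every interval of length $4\pi/\log|\ka|$. Hence
\[
D_1(\mu,c)=\{\tau R(H(\xi)):\tau\in\bT,\ \xi\in S^3\}.
\]
This set is an annulus. The corresponding factor of the fiber of $M(\Tph)$ over $\mu$ is the closed disk of radius $\max|R\circ H|$ centered at the origin.
\end{ex}

\end{document}
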